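\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\sel}{\mathrm{sel}}
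\newcommand{\ml}{\mathrm{ml}}
\newcommand{\od}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Optimal weighted BMO approximation with jumps]{Optimal approximation of stochastic integrals with jumps in weighted BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rates, in weighted bounded mean oscillation (BMO), for the discrete-time approximation of the stochastic integrals with jumps studied by Thuan [\textit{Ann. Appl. Probab.} \textbf{34} (2024) 4595--4634]. A compensated version of the jump correction scheme reaches accuracy $\ep$ with $O(1+H(\ep))$ evaluations of the integrand, where $H$ is a Pruitt function of the driving semimartingale. For every square integrable L\'evy driver, no adaptive or randomized method does better on this class of integrands. Without any condition on the small jumps, the known rate $n^{-1/4}$ becomes $n^{-1/2}$. For pure jump semimartingales of index $\alpha\in(1,2)$ with random characteristics, $n^{-1/(2\alpha)}$ becomes $n^{-1/\alpha}$, and the exact range of terminal singularities of the integrand permitting this rate is identified. We also give schemes which do not use the characteristics. For drivers with independent increments we show that the original scheme is already optimal. In particular, it has rate $n^{-1/\alpha}$ for mean-variance hedging of binary options.
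\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main results}

Let $Z$ be a square integrable semimartingale with jumps on $[0,T]$, and let $S$ solve $\od S_t=\sigma(S_{t-})\od Z_t$. We ask how small the error
\begin{equation}\label{eq:error}
E_t=\int_0^t\vartheta_{u-}\od S_u-A_t,\qquad t\in[0,T],
\end{equation}
can be made when the scheme $A$ evaluates the integrand $\vartheta$ at about $n$ times. The error is measured by its $\BMO_2^\Phi$-norm, which is the least $c$ such that
\[
\E\big[|E_T-E_{\rho-}|^2\,\big|\,\F_\rho\big]\le c^2\Phi_\rho^2\quad\text{for all stopping times }\rho .
\]
For a regular weight $\Phi$, such a bound implies $L_p$-bounds and survives suitable changes of measure.

We work in the framework of Thuan \cite{Th}. The integrand may grow like $(T-t)^{-\kappa}$ and satisfies a matching curvature condition. In \cite{Th} one has $\kappa=\frac{1-\theta}2\in[0,\frac12)$, and the scheme $A^{\corr}$ is a Riemann sum corrected at the large jumps of $Z$. The small jumps are described by the conditions
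\begin{gather}
\nu_t(\{|z|>r\})\le c\,r^{-\alpha}\quad\text{for all } r\in(0,1], \tag{$\mathrm J_\alpha$}\\
\Big|\int_{r<|z|\le1}z\,\nu_t(\od z)\Big|\le c\quad\text{for all } r\in(0,1], \tag{Sym}
\end{gather}
required $\p\otimes\od t$-a.e., where $\nu_t(\od z)\od t$ is the compensator of the jump measure of $Z$. The main theorem of \cite{Th}, Theorem 3.17 there, contains two families of rates.\footnote{Statements of \cite{Th} are quoted and numbered as in the arXiv version.} The \emph{general} rates allow random characteristics. The \emph{structured} rates require that $Z$ is a pure jump martingale with independent increments, that $\sigma(x)=x$, and that $\vartheta S$ is a semimartingale. Both families appear in Table \ref{tab}, where $\ell_n:=1+\ln n$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|l|}
\hline
&Condition on $Z$&\cite{Th}, general&\cite{Th}, structured&Here, general\\ \hline
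R1&none&$n^{-1/4}$&$n^{-(1-\kappa)/2}$&$n^{-1/2}$\\ \hline
R2&$(\mathrm J_\alpha)$, $1<\alpha<2$&$n^{-1/(2\alpha)}$&$n^{-(1-\kappa(\alpha-1))/\alpha}$&$n^{-1/\alpha}$\\ \hline
R3&$(\mathrm J_1)$&$\ell_n n^{-1/2}$&$\ell_n n^{-1}$&$\ell_n n^{-1}$\\ \hline
R4&$(\mathrm J_1)$ and (Sym)&$n^{-1/2}$&$n^{-1}$&$n^{-1}$\\ \hline
R5&$(\mathrm J_\alpha)$, $\alpha<1$, no drift&$n^{-1/2}$&$n^{-1}$&$n^{-1/\alpha}$\\ \hline
\end{tabular}
\medskip
\caption{Convergence rates. In R2--R5, $Z$ has no continuous martingale part. ``No drift'' means that $Z-Z_0$ is the sum of its jumps. The case $\alpha<1$ with drift belongs to R4.}\label{tab}
\end{table}

Our main result, Theorem \ref{theo:main}, gives the last column in the general setting. Correcting the large jumps leaves their compensator in the error as a drift, and this drift is responsible for the slow general rates. The \textbf{compensated method} $A^{\comp}$ samples the drift at $O(n)$ further stopping times, chosen so that the error becomes a martingale. When the measures $\nu_t$ are infinite and atomless, these times can be taken among the jump times of $S$. For every $\kappa<\frac12$ we obtain
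\begin{equation}\label{eq:intro-main}
\|E^{\comp}\|_{\BMO_2^\Phi}\le c\,\ep\qquad\text{whenever}\quad H_2(\ep)\le n .
\end{equation}
The function $H_2$ is defined in \eqref{eq:H}. If $Z$ is a L\'evy process with mean $b^Z$ per unit time, Gaussian coefficient $a^Z$ and L\'evy measure $\nu$, then it is Pruitt's function
\[
H(r)=\frac{|a^Z|^2}{r^2}+\int_\R\Big(1\wedge\frac{z^2}{r^2}\Big)\nu(\od z)+\frac1r\Big|b^Z-\int_{|z|>r}z\,\nu(\od z)\Big| .
\]
We complement \eqref{eq:intro-main} in four ways.

\begin{enumerate}[(1)]
\item \emph{Optimality.} For every square integrable L\'evy process $Z$ there is an integrand in the class for which every method needs at least a constant times $H(\ep)$ evaluations, up to an additive constant, to reach accuracy $\ep$. This holds even in $L_2$, and for adaptive randomized methods that know the whole path of $S$ (Theorem \ref{theo:lower}). Hence each rate in the last column is optimal, including the logarithm in R3.

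\item \emph{The range of $\kappa$.} If $H(r)$ is of order $r^{-\alpha}$, $\alpha\in(0,2]$, then the rate $n^{-1/\alpha}$ holds for all $\kappa<1/\alpha$. For $\kappa\ge1/\alpha$, no method converges uniformly on the class.

\item \emph{Unknown characteristics.} Unlike $A^{\corr}$, the scheme $A^{\comp}$ uses the characteristics of $Z$. Rate R1 is also reached by just omitting the small correction terms in $A^{\corr}$ (Theorem \ref{theo:sel}). When $Z$ has bounded drift, R2--R5 are reached by a randomized multilevel version of $A^{\corr}$ (Theorem \ref{theo:ml}). Neither scheme uses the characteristics.

\item \emph{The original scheme.} In the structured setting, where we also allow a continuous martingale part and a bounded deterministic drift, $A^{\corr}$ itself attains the last column (Theorem \ref{theo:corr}). Thus the loss depending on $\kappa$ in R1 and R2 does not occur.
\end{enumerate}

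\subsection{Literature overview}

Weighted BMO was brought to discrete-time hedging by Geiss \cite{Ge05} and developed further in \cite{GN}. The graded time-nets used below are those of \cite{GG04,Ge05}. For exponential L\'evy models, Riemann sums on deterministic nets were studied in $L_2$ in \cite{BT11,GGL13}, where the regular rate is $n^{-1/2}$. Rosenbaum and Tankov \cite{RT14} obtained the $L_2$-rate $n^{-1/\alpha}$, $\alpha\in(1,2)$, with hitting times of the integrand. The jump correction method of \cite{Th} builds on the separation of small and large jumps in \cite{DH11}, and it is applied to local risk minimization in \cite{Th2}. For the complexity and the randomized quadrature of Brownian stochastic integrals, see \cite{WW01,EK}.

Several of our tools have known origins. The function $H$ is due to Pruitt \cite{Pr81}, and its comparison with the characteristic exponent is known, see for instance \cite{Sc98}. Replacing $\od t$ by a rescaled Poisson process is a form of Monte Carlo quadrature, used for differential equations by Zhang \cite{Zh}. Telescoping over levels and sampling the levels at random are the ideas of \cite{Gi08,RG15}. Lower bounds through conditional Gaussian laws are standard in information-based complexity \cite{TWW}.

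\subsection{Comparison to other works}

To our knowledge, the best weighted BMO rates for this problem so far are those of \cite{Th,Th2}. Besides improving the rates, Theorem \ref{theo:main} drops the regularity condition $\Phi\in\cSM_2$ of \cite{Th}, and it uses $\Phi$ in place of the larger weight $\Phi_t+\sup_{s\le t}|\Delta\Phi_s|$. The number of evaluations is controlled by an exponential moment rather than a second moment. Proposition \ref{prop:necessary}(2) shows that the general rates of \cite{Th} cannot be improved for $A^{\corr}$, so that the scheme has to be changed. The journal version of \cite{Th} also discusses the sharpness of its rates, and we claim no priority for this observation.

In \cite{RT14} the integrand is a pure jump semimartingale of index $\alpha$, and it is monitored continuously. Here $\alpha$ is the index of the integrator, the integrand need not be a semimartingale, and the sampling times do not depend on it.

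Our lower bounds concern the class of integrands of \cite{Th}, and particular integrands may admit faster methods. Also, as in \cite{Th}, the correction terms are amounts added at stopping times. They are not the gains of a predictable trading strategy.

\subsection{Structure of the article}

Section \ref{sec:prelim} fixes the setting. The schemes, the error bounds and the lower bounds are stated in Section \ref{sec:main}. Section \ref{sec:levy} treats mean-variance hedging, and Section \ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

The filtered space $(\Omega,\F,\p,(\F_t)_{t\in[0,T]})$ satisfies the usual conditions, and $\F_0$ is trivial. Stopping times take values in $[0,T]$, and $\E_\rho$ denotes conditional expectation given $\F_\rho$. For a c\`adl\`ag process $Y$ we put $Y_{0-}:=Y_0$ and $\Delta Y:=Y-Y_-$. A \emph{weight} is a non-negative adapted c\`adl\`ag process. The letter $c$ stands for positive constants which may change from line to line. They may depend on the constants in the hypotheses, but not on $n$, $\ep$ or a time variable. For semimartingales and random measures we refer to \cite{JS}.

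Auxiliary randomness is added by passing to a product space. This does not change conditional expectations of the original variables, so all assumptions below are preserved.

\subsection{Weighted bounded mean oscillation}

Let $p\in(0,\infty)$, let $\Phi$ be a weight, and let $Y$ be adapted and c\`adl\`ag with $Y_0=0$. Then $\|Y\|_{\BMO_p^\Phi}$ is the infimum of all $c$ with $\E_\rho|Y_T-Y_{\rho-}|^p\le c^p\Phi_\rho^p$ a.s.\ for every stopping time $\rho$. We write $\Phi\in\cSM_p$ if $\E_\rho\sup_{t\ge\rho}\Phi_t^p\le c^p\Phi_\rho^p$ a.s.\ for some $c$ and every $\rho$. The following facts are due to \cite{Ge05,GN}; see \cite[Proposition 2.5]{Th}.

\begin{prop}\label{prop:BMO}
Let $p,p'\in(0,\infty)$.
\begin{enumerate}[\rm(1)]
\item $\|\sup_t|Y_t|\|_{L_p}\le c\,\|\sup_t\Phi_t\|_{L_p}\|Y\|_{\BMO^\Phi_{p'}}$.
\item If $\Phi\in\cSM_p$ and $p'\le p$, then $\|\cdot\|_{\BMO_p^\Phi}$ and $\|\cdot\|_{\BMO_{p'}^\Phi}$ are equivalent.
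\item Let $\bQ\sim\p$ have a density $D\in L_s(\p)$, $s>1$, with $\E_\rho D^s\le c(\E_\rho D)^s$ for all $\rho$. If $\Phi\in\cSM_p(\bQ)$, then $\|Y\|_{\BMO_p^\Phi(\bQ)}\le c\|Y\|_{\BMO_p^\Phi(\p)}$.
\end{enumerate}
\end{prop}

\subsection{The class of stochastic integrals}

Conditions [S] and [Z] are in force throughout.

\smallskip\noindent\textbf{[S]} The process $S$ is the strong solution of $\od S_t=\sigma(S_{t-})\od Z_t$. Both $S$ and $S_-$ take values in an open set on which $\sigma$ is strictly positive and Lipschitz with constant $|\sigma|_{\rm Lip}$.

\smallskip\noindent\textbf{[Z]} The jump measure $N_Z$ of $Z$ has compensator $\nu_t(\od z)\od t$. With $\widetilde N_Z$ the compensated measure,
\[
Z_t=Z_0+Z^{\rm c}_t+\int_0^t\!\!\int_\R z\,\widetilde N_Z(\od u,\od z)+\int_0^tb^Z_u\od u ,
\]
where $Z^{\rm c}$ is a continuous martingale with $Z^{\rm c}_0=0$ and $\od\langle Z^{\rm c}\rangle_t=|a^Z_t|^2\od t$. The processes $a^Z$ and $\int z^2\nu_\cdot(\od z)$ are bounded, and so is the random variable $\int_0^T|b^Z_t|^2\od t$.

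\smallskip
We take predictable versions of $b^Z$ and $\nu$, and we set $\ep_0:=1\wedge(2|\sigma|_{\rm Lip})^{-1}$. For $\kappa\ge0$ let
\[
w(t):=(1-t/T)^\kappa,\qquad t\in[0,T).
\]

\noindent\textbf{[I$_\kappa$]} The process $\vartheta$ is adapted and c\`adl\`ag on $[0,T)$, has no fixed time of discontinuity, and satisfies $\E\int_0^T\vartheta_t^2\sigma(S_t)^2\od t<\infty$. There are a constant $C$, a non-decreasing weight $\Theta$ and a random measure $\Upsilon$ on $(0,T)$, finite on each $(0,b]$ with $b<T$, such that for $\Phi:=\Theta\sigma(S)$ and all $0\le a<b<T$, a.s.,
\begin{align}
|\vartheta_a|&\le C\,\Theta_a/w(a),\label{eq:growth}\\
\E_a\int_a^b|\vartheta_t-\vartheta_a|^2\sigma(S_t)^2\od t&\le\E_a\int_{(a,b]}(b-t)\Upsilon(\od t),\label{eq:onestep}\\
\E_a\int_{(a,T)}w(t)^2\,\Upsilon(\od t)&\le C^2\Phi_a^2.\label{eq:curv}
\end{align}
For $\kappa=\frac{1-\theta}2<\frac12$ this is \cite[Assumption 3.4]{Th}, up to the normalization of constants.

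\section{Optimal approximation in weighted BMO}\label{sec:main}

\subsection{Time-nets, thresholds and the Pruitt function}

For $r>0$ and $p\in\{2,\infty\}$ put $b_t(r):=b^Z_t-\int_{|z|>r}z\,\nu_t(\od z)$ and
\begin{equation}\label{eq:H}
\begin{split}
K(r)&:=\frac1{r^2}\Big\||a^Z_t|^2+\int_\R(z^2\wedge r^2)\nu_t(\od z)\Big\|_{L_\infty(\p\otimes\od t)},\\
H_p(r)&:=K(r)+\frac1r\Big\|\,\|b_\cdot(r)\|_{L_p([0,T],\,\od t/T)}\Big\|_{L_\infty(\p)} .
\end{split}
\end{equation}
By [Z], $H_2$ is finite. For a L\'evy process, $H_2=H_\infty=H$.

Fix a grading exponent $q\in(0,2]$ with $q\kappa<1$, and let $\Lambda:=T/(1-q\kappa)$. For an integer $n\ge1$ and $\ep\in(0,\ep_0]$, the net $\tau_n=(t_i)_{i=0}^n$, its density $h$, the jump threshold $\delta$ and the remaining drift $\beta$ are
\[
t_i:=T\big(1-(1-\tfrac in)^{1/(1-q\kappa)}\big),\qquad h:=nw^{-q},\qquad\delta:=\ep w,\qquad\beta_t:=b_t(\delta(t)).
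\]
Then
\begin{equation}\label{eq:cell}
\int_{t_{i-1}}^{t_i}h(t)\od t=\Lambda,\qquad i=1,\dots,n.
\end{equation}
For $q=2$ these are the nets of \cite{Th}.

\begin{defi}
Let $\gamma\ge1$. The pair $(n,\ep)$ is \emph{balanced}, with constant $\gamma$, if
\begin{align}
|a^Z_t|^2+\int_\R(z^2\wedge\delta(t)^2)\nu_t(\od z)&\le\gamma\,\delta(t)^2h(t)\qquad\p\otimes\od t\text{-a.e.},\label{eq:B1}\\
\int_0^T\frac{\beta_t^2}{\delta(t)^2h(t)}\od t&\le\gamma n\qquad\text{a.s.}\label{eq:B2}
\end{align}
It is \emph{strongly balanced} if in addition
\begin{equation}\label{eq:B3}
|\beta_t|\le\gamma\,\delta(t)h(t)\qquad\p\otimes\od t\text{-a.e.}
\end{equation}
\end{defi}

\begin{lemm}\label{lemm:balance}
Let $\gamma_0>0$. In the following, $\gamma$ does not depend on $n$ and $\ep$.
\begin{enumerate}[\rm(1)]
\item Let $\kappa<\frac12$ and $q=2$. Then $(n,\ep)$ is balanced if $H_2(\ep)\le\gamma_0n$, and strongly balanced if $H_\infty(\ep)\le\gamma_0n$.
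\item Let $\kappa<\frac12$ and $q=2$. Assume the condition in a row of Table \ref{tab}, and let $\ep_n$ be $\ep_0$ times the last entry of that row. Then $(n,\ep_n)$ is balanced, and strongly balanced if $b^Z$ is bounded.
\item Let $H_\infty(r)\le\gamma_0r^{-\alpha}$ on $(0,1]$ for some $\alpha\in(0,2]$, and let $\kappa<1/\alpha$ and $q=\alpha$. Then $(n,\ep_0n^{-1/\alpha})$ is strongly balanced.
\end{enumerate}
\end{lemm}

\subsection{The compensated method}

Let $(n,\ep)$ be balanced. Define
\[
\vartheta^\tau_t:=\sum_{i=1}^n\vartheta_{t_{i-1}}\1_{(t_{i-1},t_i]}(t),\qquad U_t:=(\vartheta_{t-}-\vartheta^\tau_t)\,\sigma(S_{t-})\quad(0<t<T),
\]
and $U_0:=U_T:=0$. The Riemann sum and the jump correction scheme of \cite{Th} are
\[
A^{\Rm}_t:=\int_0^t\vartheta^\tau_u\od S_u,\qquad A^{\corr}_t:=A^{\Rm}_t+\sum_{s\le t}U_s\Delta Z_s\1_{\{|\Delta Z_s|>\delta(s)\}} .
\]
The error \eqref{eq:error} carries the same superscript as its scheme. We denote by $\cN$ the number of times at which a scheme evaluates $\vartheta$ or $\vartheta_-$.

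\begin{defi}
A \emph{clock} is an integer-valued random measure $\mu$ on $[0,T]\times(0,\infty)$ with compensator $\od t\,\od u$ such that, a.s., $|\Delta Z_t|\le\ep_0$ whenever $\mu$ has an atom at time $t$. Given a clock, set
\[
\lambda_t:=h(t)+\frac{\beta_t^2}{\delta(t)^2h(t)},\qquad P_t:=\int_0^t\!\!\int_0^\infty\1_{\{u\le\lambda_s\}}\mu(\od s,\od u),
\]
so that $P$ is a counting process with intensity $\lambda$. The \emph{compensated scheme} is
\[
A^{\comp}_t:=A^{\corr}_t+\sum_{s\le t}U_s\frac{\beta_s}{\lambda_s}\,\Delta P_s .
\]
\end{defi}

\begin{rema}
An independent Poisson random measure is a clock, so a clock always exists on a product extension. No extension is needed if $\nu_t$ is infinite and atomless $\p\otimes\od t$-a.e. In that case $F_t(z):=\nu_t(\{y:|z|\le|y|\le\ep_0\})$ maps the restriction of $\nu_t$ to $\{0<|z|\le\ep_0\}$ onto Lebesgue measure on $(0,\infty)$. Hence the points $(t,F_t(\Delta Z_t))$ with $0<|\Delta Z_t|\le\ep_0$ form a clock. The random sampling times are then the jumps of $S$ above a predictable threshold.
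\end{rema}

\begin{theo}\label{theo:main}
Assume {\rm[I$_\kappa$]} and let $(n,\ep)$ be balanced. Then $E^{\comp}$ is a square integrable martingale, and
\[
\|E^{\comp}\|_{\BMO_2^\Phi}\le c\,\ep,\qquad\E\,\e^{\cN}\le\e^{cn}.
\]
\end{theo}

Together with Lemma \ref{lemm:balance}, this gives \eqref{eq:intro-main} and the following rates.

\begin{coro}\label{coro:rates}
Assume {\rm[I$_\kappa$]}. If $\kappa<\frac12$, the compensated scheme attains the last column of Table \ref{tab} in $\BMO_2^\Phi$. If $H_\infty(r)\le cr^{-\alpha}$ on $(0,1]$ for some $\alpha\in(0,2]$, it attains the rate $n^{-1/\alpha}$ for every $\kappa<1/\alpha$.
\end{coro}

\begin{rema}
By Proposition \ref{prop:BMO}, the same rates hold for $\|\sup_t|E_t|\|_{L_p}$ if $\sup_t\Phi_t\in L_p$, in $\BMO_p^\Phi$ if $p\ge2$ and $\Phi\in\cSM_p$, and under the measures $\bQ$ of Proposition \ref{prop:BMO}(3). The exponential moment gives $\|\cN\|_{L_p}\le c_pn$ for all $p<\infty$. By H\"older's inequality this remains true under each such $\bQ$.
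\end{rema}

\subsection{Methods that do not use the characteristics}

The \emph{selective scheme} keeps only the large correction terms:
\[
A^{\sel}_t:=A^{\Rm}_t+\sum_{s\le t}U_s\Delta Z_s\1_{\{|\Delta Z_s|>\delta(s),\ |U_s\Delta Z_s|>\ep\Phi_s\}} .
\]
It is not randomized, and it evaluates $\vartheta$ at the same times as $A^{\corr}$.

\begin{theo}\label{theo:sel}
Assume {\rm[I$_\kappa$]} with $\kappa<\frac12$ and $\Phi\in\cSM_2$. For $q=2$ and $\ep=\ep_0n^{-1/2}$ one has $\|E^{\sel}\|_{\BMO_2^\Phi}\le cn^{-1/2}$ and $\E\,\e^{\cN}\le\e^{cn}$.
\end{theo}

For faster rates, let $(\ep_m)_{m\ge1}$ be a sequence such that all pairs $(m,\ep_m)$ are strongly balanced with the same $q$ and $\gamma$. Fix $n$. For $k\ge0$ put
\[
n_k:=2^kn,\qquad e_k:=\ep_{n_k},\qquad p_k:=2^{-k}(k+1)^{-2}.
\]
Let $A^k$ be the scheme $A^{\corr}$ for the pair $(n_k,e_k)$, and let $(t^k_i)_i$ be its net. These nets are nested. Let $D_{k,i}$ be the increment of $A^{k+1}-A^k$ over $(t^k_{i-1},t^k_i]$, and put
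\[
\widehat D_{k,i}:=D_{k,i}\1_{\{|D_{k,i}|\le\sqrt{p_k}\,e_k\Phi_{t^k_i}\}} .
\]
Take Bernoulli variables $\xi_{k,i}$, $k\ge0$, $2\le i\le n_k$, with mean $p_k$, independent of each other and of $\F_T$, and set $\xi_{k,1}:=0$. The \emph{multilevel scheme} is
\[
A^{\ml}_t:=A^0_t+\sum_{k\ge0}J^k_t,\qquad J^k_t:=\sum_{i:\,t^k_i\le t}\frac{\xi_{k,i}}{p_k}\widehat D_{k,i}.
\]
Since $\sum_kn_kp_k\le2n$, only finitely many terms are present. We use the augmentation $(\G_t)$ of the filtration generated by $\F_t$ and the $\xi_{k,i}$ with $t^k_{i-1}\le t$. By independence and Kolmogorov's zero-one law, it is right-continuous and $\G_0$ is trivial.

\begin{theo}\label{theo:ml}
Assume {\rm[I$_\kappa$]} and $\Phi\in\cSM_2$. Let $(\ep_m)$ be as above, and suppose that $\ep_{2^km}\le\gamma2^{-k\chi}\ep_m$ for some $\chi>\frac12$ and all $k,m$. Then, relative to $(\G_t)$,
\[
\|E^{\ml}\|_{\BMO_2^\Phi}\le c\,\ep_n,\qquad\E\,\e^{\cN}\le\e^{cn}.
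\]
\end{theo}

By Lemma \ref{lemm:balance}, this covers R2--R5 whenever $b^Z$ is bounded.

\subsection{The original scheme under independent increments}

\begin{theo}\label{theo:corr}
Assume {\rm[I$_\kappa$]}, $\Phi\in\cSM_2$ and $\sigma(x)=x$, and let $b^Z$ and $\nu$ be deterministic. Suppose that $\vartheta_tS_t=M_t+\int_0^tv_u\od u$ on $[0,T)$, where $M$ is an $L_2$-martingale, $v$ is progressively measurable, and
\begin{equation}\label{eq:semi}
\E_a\int_{(a,T)}w(t)^2\big(\od\langle M\rangle_t+v_t^2\od t\big)\le C^2\Phi_a^2\quad\text{a.s.},\qquad a\in[0,T).
\end{equation}
If $(n,\ep)$ is strongly balanced, then $\|E^{\corr}\|_{\BMO_2^\Phi}\le c\,\ep$ and $\E\,\e^{\cN}\le\e^{cn}$.
\end{theo}

The assumptions on $Z$, $\vartheta$ and $\Phi$ follow from those of \cite[Theorem 3.17(3)]{Th}. By Lemma \ref{lemm:balance}(2), the structured rates can therefore be replaced by the last column of Table \ref{tab}, with the same scheme and the same deterministic nets.

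\subsection{Lower bounds}

\begin{defi}
Let $\cH\subseteq\F$ be a $\sigma$-algebra with respect to which $Z$ and $S$ are measurable. An \emph{$\cH$-method} chooses times $s_1,s_2,\ldots\in[0,T)$ successively and observes $(\vartheta_{s_j-},\vartheta_{s_j})$. It stops after $\cN$ observations and returns a number $A_T$. Each choice of a time, each decision to stop and the output are functions of $\omega$ and of the observations made so far, measurable for the product of $\cH$ and the Borel $\sigma$-algebra.
\end{defi}

The times need not increase, and $\cH$ may contain auxiliary randomness. In the next theorem we take $\Theta_t:=\sup_{s\le t}1/\sigma(S_s)$. Then $\Phi$ is $\cH$-measurable, so all schemes above are $\cH$-methods once $\cH$ contains the clock and the $\xi_{k,i}$. Moreover $\Phi_0=1$, whence $\|E_T\|_{L_2}\le\|E\|_{\BMO_2^\Phi}$.

\begin{theo}\label{theo:lower}
Let $Z$ be a L\'evy process, and suppose that the filtration carries a Brownian motion $W$ independent of $\cH$. Let $n\ge1$ denote an integer.
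\begin{enumerate}[\rm(1)]
\item There is an integrand $\vartheta$ which satisfies {\rm[I$_\kappa$]} for all $\kappa\ge0$, such that $\vartheta\sigma(S)$ is a bounded martingale and the following holds. Whenever $TH(\ep)\ge2^{15}n$, every $\cH$-method with $\E\cN\le n$ satisfies
\[
\p(|E_T|\ge\ep/12)\ge1/3 .
\]
\item Let $H(r)\ge c_0r^{-\alpha}$ on $(0,1]$, where $c_0,\alpha>0$, and let $\kappa\ge1/\alpha$. There are $C,\ep_*>0$ such that, for each $n$, some integrand satisfying {\rm[I$_\kappa$]} with constant $C$ has $\p(|E_T|\ge\ep_*)\ge1/3$ for every $\cH$-method with $\E\cN\le n$.
\end{enumerate}
\end{theo}

Here $\Phi\equiv1$ if $\sigma\equiv1$, and $\Phi\in\cSM_2$ if $\sigma(x)=x$, by \cite[Proposition A.2]{Th}. So the lower bound also applies under the additional hypotheses of Theorems \ref{theo:sel}--\ref{theo:corr}.

\begin{coro}\label{coro:complexity}
In the setting of Theorem \ref{theo:lower}, let $\kappa<\frac12$ and $\ep\in(0,1]$. For every integrand satisfying {\rm[I$_\kappa$]}, the accuracy $\|E\|_{\BMO_2^\Phi}\le\ep$ can be reached with $\E\cN\le c(1+H(\ep))$. For the integrand of Theorem \ref{theo:lower}(1), it requires $1+\E\cN\ge c^{-1}(1+H(\ep))$. No rate in the last column of Table \ref{tab} can be improved.
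\end{coro}

Finally, neither the auxiliary randomness nor the change of scheme can be avoided in general. Let $\cD$ be the set of continuous deterministic $f$ on $[0,T]$ with $f(0)=0$ and $|f(t)-f(s)|^2\le\Upsilon((s,t])$ for all $s<t$, where $\Upsilon$ is some measure of mass at most $T$. For $\sigma\equiv1$, each $f\in\cD$ satisfies [I$_0$] with $\Phi\equiv1$ and $C=\sqrt T$.

\begin{prop}\label{prop:necessary}
Let $\sigma\equiv1$ and $\Phi\equiv1$.
\begin{enumerate}[\rm(1)]
\item Let $Z$ be a compensated Poisson process of intensity $1$, and let $\cH$ be generated by $Z$. Every $\cH$-method with $\E\cN\le n$ on $\cD$ satisfies $\sup_{f\in\cD}\|E_T\|_{L_2}\ge cn^{-1/2}$.
\item Let $a^Z=b^Z=0$ and $\nu(\od z)=z^{-1-\alpha}\1_{(0,1]}(z)\od z$ with $\alpha\in(0,2)$. Form $A^{\corr}$ with any deterministic net of $n$ intervals and any constant threshold $\ep>0$. Then $\sup_{f\in\cD}\|E^{\corr}\|_{\BMO_2^\Phi}$ is at least $cn^{-1/(2\alpha)}$ if $\alpha>1$, at least $c\ell_nn^{-1/2}$ if $\alpha=1$, and at least $cn^{-1/2}$ if $\alpha<1$.
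\end{enumerate}
\end{prop}

\section{Applications to exponential L\'evy models}\label{sec:levy}

Let $X$ be a L\'evy process in its augmented natural filtration, and suppose that $S=\e^X$ is a non-constant square integrable martingale. Then $\od S_t=S_{t-}\od Z_t$ for a L\'evy martingale $Z$ with $\Delta Z=\e^{\Delta X}-1$. Let $g$ be $\eta$-H\"older continuous on $(0,\infty)$, $\eta\in[0,1]$, where $\eta=0$ means bounded and Borel. Consider two cases:
\begin{enumerate}[(a)]
\item $X$ has a Brownian part and $\eta>0$;
\item $X$ has no Brownian part, and its L\'evy measure has a density comparable to $|x|^{-1-\alpha}$ near the origin, where $\alpha\in(1,2)$.
\end{enumerate}
In both cases, \cite[Theorems 4.2 and 4.6, Remark 4.4]{Th} give the following. The mean-variance hedging strategy of $g(S_T)$ is $\vartheta^g_-$ for a c\`adl\`ag $\vartheta^g$, and $M=\vartheta^gS$ is an $L_2$-martingale on $[0,T)$. Condition [I$_\kappa$] holds for some $\kappa<\frac12$, with $\Upsilon$ a constant multiple of $\od\langle M\rangle_t+M_t^2\od t$ and with the weight
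\[
\Phi(\eta)_t=S_t\sup_{u\le t}S_u^{\eta-1},
\]
which belongs to $\cSM_2$. If $\E S_T^p<\infty$ for some $p>2$, then $\Phi(\eta)\in\cSM_p$ by \cite[Proposition A.2]{Th}. Theorem \ref{theo:corr}, Lemma \ref{lemm:balance}(2) and Proposition \ref{prop:BMO} now yield:

\begin{coro}
Let $\vartheta=\vartheta^g$ and $q=2$, and put $\alpha:=2$ in case {\rm(a)}. For $\ep=\ep_0n^{-1/\alpha}$,
\[
\|E^{\corr}\|_{\BMO_2^{\Phi(\eta)}}\le c\,n^{-1/\alpha},\qquad\E\,\e^{\cN}\le\e^{cn}.
\]
If $\E S_T^p<\infty$ for some $p>2$, the same rate holds in $\BMO_p^{\Phi(\eta)}$ and for $\|\sup_t|E^{\corr}_t|\|_{L_p}$.
\end{coro}

For a binary option in case (b), \cite[Corollary 4.7]{Th} gives any exponent below $\frac1\alpha(1-\frac1\alpha(\alpha-1)^2)$. At $\alpha=\frac32$ this bound is $\frac59$, while the exponent above is $\frac23$. In case (a) with $\eta<1$, the rate $n^{-1/2}$ was obtained there only under a restriction on the small jumps.

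\section{Proofs of the results in Section \ref{sec:main}}\label{sec:proofs}

\subsection{Auxiliary estimates}

By [Z], It\^o's isometry and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ito}
\E_a\Big|\int_a^tF_u\od Z_u\Big|^2\le c\,\E_a\int_a^tF_u^2\od u
\end{equation}
for predictable $F$. We apply this to $F=\sigma(S_-)$ and use the Lipschitz property, the square integrability of $S$ and Gronwall's lemma. This gives
\begin{equation}\label{eq:sigma}
\E_a|\sigma(S_t)-\sigma(S_a)|^2\le c(t-a)\sigma(S_a)^2,\qquad\E_a\sigma(S_t)^2\le c\,\sigma(S_a)^2\qquad(a\le t).
\end{equation}
If $P$ is a counting process with continuous compensator $\widetilde P$, then $\exp(uP-(\e^u-1)\widetilde P)$ is a supermartingale. Hence
\begin{equation}\label{eq:count}
\E\,\e^{uP_T}\le\exp((\e^u-1)m)\qquad\text{if }u\ge0\text{ and }\widetilde P_T\le m .
\end{equation}

The next lemma is the usual reduction to deterministic times; compare \cite[Appendix A]{GN}.

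\begin{lemm}\label{lemm:det}
Let $\Psi$ be a weight, and let $V\ge0$ be a right-continuous process, not necessarily adapted. If $\E_aV_a\le\Psi_a$ for all $a\in[0,T]$, then $\E_\rho V_\rho\le\Psi_\rho$ for all stopping times $\rho$. In particular, if $p\ge1$, $\E_a|Y_T-Y_a|^p\le c_1^p\Phi_a^p$ for all $a$, and $|\Delta Y|\le c_2\Phi$, then $\|Y\|_{\BMO_p^\Phi}\le c_1+c_2$.
\end{lemm}

\begin{proof}
Take finitely valued stopping times $\rho_m\downarrow\rho$. For $B\in\F_\rho$ and $x>0$ we have $\E[\1_BV_{\rho_m}/(\Psi_{\rho_m}+x)]\le\p(B)$. By Fatou's lemma the same holds at $\rho$, and we let $x\downarrow0$. For the last claim, take $V_t=|Y_T-Y_t|^p$ and use Minkowski's inequality.
\end{proof}

For $q=2$, part (2) of the following lemma corresponds to \cite[Proposition 5.2]{Th}.

\begin{lemm}\label{lemm:U}
Assume {\rm[I$_\kappa$]}, and let $n\ge1$ and $\ep\in(0,\ep_0]$.
\begin{enumerate}[\rm(1)]
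\item Almost surely, $\delta(t)|U_t|\le4C\ep\Phi_t$ for all $t<T$ with $|\Delta Z_t|\le\ep_0$.
\item $\E_a\int_a^TU_t^2\delta(t)^2h(t)\od t\le c\,\ep^2\Phi_a^2$ for all $a\in[0,T)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By right-continuity, \eqref{eq:growth} holds for all times simultaneously. Since $\Theta/w$ is non-decreasing, $w(t)|U_t|\le2C\Phi_{t-}$. If $|\Delta Z_t|\le\ep_0$, then $\sigma(S_t)\ge(1-|\sigma|_{\rm Lip}\ep_0)\sigma(S_{t-})\ge\sigma(S_{t-})/2$, so $\Phi_{t-}\le2\Phi_t$.

(2) The function $\varphi:=\delta^2h=n\ep^2w^{2-q}$ is non-increasing. By \eqref{eq:cell},
\begin{equation}\label{eq:phi}
\int_t^{t_i}\varphi(u)\od u\le\Lambda\ep^2w(t)^2\qquad\text{for }t\in[t_{i-1},t_i).
\end{equation}
Fix $s\in[t_{i-1},t_i)$. For $y>0$, the set $\{t\in(s,t_i):\varphi(t)>y\}$ is an interval $(s,b_y)$, possibly empty. By monotone convergence, \eqref{eq:onestep} extends to $b=T$. We apply it on $(s,b_y)$ and integrate over $y$. As $\int_0^\infty(b_y-t)^+\od y=\int_t^{t_i}\varphi(u)\od u$, we get
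\begin{equation}\label{eq:weighted-step}
\E_s\int_s^{t_i}|\vartheta_t-\vartheta_s|^2\sigma(S_t)^2\varphi(t)\od t\le\Lambda\ep^2\,\E_s\int_{(s,t_i)}w(t)^2\Upsilon(\od t).
\end{equation}
Let $a\in[t_{l-1},t_l)$. On $(a,t_l)$ we use $|\vartheta_t-\vartheta_{t_{l-1}}|^2\le2|\vartheta_t-\vartheta_a|^2+8C^2\Theta_a^2/w(a)^2$. Summing \eqref{eq:weighted-step} with $s=a\vee t_{i-1}$ over $i\ge l$ gives
\[
\E_a\int_a^TU_t^2\varphi(t)\od t\le2\Lambda\ep^2\,\E_a\int_{(a,T)}w(t)^2\Upsilon(\od t)+\frac{8C^2\Theta_a^2}{w(a)^2}\int_a^{t_l}\E_a[\sigma(S_t)^2]\varphi(t)\od t .
\]
Now apply \eqref{eq:curv} to the first term, and \eqref{eq:sigma} and \eqref{eq:phi} to the second.
\end{proof}

The last auxiliary result bounds the effect of truncating jumps relative to a weight which may become small.

\begin{lemm}\label{lemm:trunc}
Let $\Psi$ be a weight, let $Y$ be adapted and c\`adl\`ag, and let $x,y>0$. If $\E_a\sum_{t>a}|\Delta Y_t|^2\le x^2\Psi_a^2$ for all $a$, then, for all $a$,
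\[
\E_a\sum_{t>a}|\Delta Y_t|\1_{\{|\Delta Y_t|>y\Psi_t\}}\le\Big(2x+\frac{4x^2}y\Big)\Psi_a .
\]
\end{lemm}

\begin{proof}
Let $\rho_0:=a$ and $\rho_{j+1}:=\inf\{t>\rho_j:\Psi_t\le\Psi_{\rho_j}/2\}\wedge T$. Put $\psi_j:=\Psi_{\rho_j}\1_{\{\rho_j<T\}}$ and $Q_j:=\sum_{t>\rho_j}|\Delta Y_t|^2$. Right-continuity gives $\psi_j\le2^{-j}\Psi_a$, and Lemma \ref{lemm:det} gives $\E_{\rho_j}Q_j\le x^2\psi_j^2$. Thus $Q_j\downarrow0$ a.s., and every jump of $Y$ after $a$ lies in some interval $(\rho_j,\rho_{j+1}]$.

If $\psi_j=0$, this interval a.s.\ contains no jump. Otherwise $\Psi_t>\psi_j/2$ in its interior. Treating the right endpoint separately, we see that the interval contributes at most $\sqrt{Q_j}+2Q_j/(y\psi_j)$. The conditional expectation of this quantity given $\F_{\rho_j}$ is at most $(x+2x^2/y)\psi_j$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lemm:balance}}

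For $0<r\le r'$ we have, a.e.,
\begin{equation}\label{eq:drift}
|b_t(r)-b_t(r')|\le\frac1r\int_{|z|\le r'}z^2\nu_t(\od z)\le\frac{r'^2K(r')}r ,
\end{equation}
with an exceptional set depending only on $r'$. Since also $r^2K(r)\le r'^2K(r')$, it follows that
\begin{equation}\label{eq:doubling}
H_p(r)\le2(r'/r)^2H_p(r').
\end{equation}

(1) Here $\delta^2h=n\ep^2$ and $\delta h=n\ep/w$. The left side of \eqref{eq:B1} is at most $\ep^2K(\ep)\le\gamma_0n\ep^2$. By \eqref{eq:drift}, $|\beta_t|\le|b_t(\ep)|+\gamma_0n\ep/w(t)$. If $H_2(\ep)\le\gamma_0n$, then $\int_0^T\beta_t^2\od t\le2\gamma_0^2(T+\Lambda)n^2\ep^2$, which is \eqref{eq:B2}. If $H_\infty(\ep)\le\gamma_0n$, then moreover $|\beta|\le2\gamma_0\delta h$.

(2) Let $r\le1$. By [Z], $K(r)\le cr^{-2}$ and $|b_t(r)-b_t^Z|\le c/r$. So $H_2(r)\le cr^{-2}$ in R1. In R2--R5, the identity $\int(z^2\wedge r^2)\nu_t(\od z)=\int_0^r2s\,\nu_t(\{|z|>s\})\od s$ gives $K(r)\le cr^{-\alpha}$, with $\alpha=1$ in R3 and R4. Next,
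\[
\int_{|z|>r}|z|\nu_t(\od z)=r\nu_t(\{|z|>r\})+\int_r^\infty\nu_t(\{|z|>s\})\od s,
\]
and $\nu_t(\{|z|>s\})\le cs^{-2}$ by [Z]. Hence $|b_t(r)-b^Z_t|$ is at most $cr^{1-\alpha}$ in R2 and at most $c\ln(\e/r)$ in R3. In R4 it is bounded, by (Sym). In R5, $b_t(r)=\int_{|z|\le r}z\,\nu_t(\od z)$ has modulus at most $cr^{1-\alpha}$. Thus $H_2(r)$ is bounded in the five rows by a constant times
\begin{equation}\label{eq:five}
r^{-2},\qquad r^{-\alpha},\qquad r^{-1}\ln(\e/r),\qquad r^{-1},\qquad r^{-\alpha},
\end{equation}
and so is $H_\infty(r)$ if $b^Z$ is bounded. At $r=\ep_n$ each of these is at most $cn$, and (1) applies.

(3) The bounds $|a_t^Z|^2+\int(z^2\wedge r^2)\nu_t(\od z)\le\gamma_0r^{2-\alpha}$ and $|b_t(r)|\le\gamma_0r^{1-\alpha}$ hold a.e.\ for all rational $r\in(0,1]$. By right-continuity in $r$, they hold a.e.\ for all $r\in(0,1]$ simultaneously. Insert $r=\delta(t)$ and use $\delta^{-\alpha}=\ep_0^{-\alpha}h$. This gives \eqref{eq:B1} and \eqref{eq:B3}. Finally, \eqref{eq:B3} and \eqref{eq:cell} imply \eqref{eq:B2}, after enlarging $\gamma$. \qed

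\subsection{Proof of Theorem \ref{theo:main}}

By \eqref{eq:B1},
\begin{equation}\label{eq:intensity}
\nu_t(\{|z|>\delta(t)\})\le\gamma h(t).
\end{equation}
So $Z$ has finitely many jumps above the threshold. By the Cauchy--Schwarz inequality and [Z], $\int_0^T\int_{|z|>\delta(t)}|z|\nu_t(\od z)\od t$ is bounded. We may therefore write
\[
Z_t=Z_0+L_t+\int_0^t\beta_u\od u+\sum_{s\le t}\Delta Z_s\1_{\{|\Delta Z_s|>\delta(s)\}},\qquad L_t:=Z^{\rm c}_t+\int_0^t\!\!\int_{|z|\le\delta(u)}z\,\widetilde N_Z(\od u,\od z).
\]
Since $E^{\Rm}=\int U\od Z$, we obtain
\begin{equation}\label{eq:Ecorr}
E^{\corr}_t=\int_0^tU_u\od L_u+\int_0^tU_u\beta_u\od u .
\end{equation}
The last integral converges absolutely by Lemma \ref{lemm:U}(2) and \eqref{eq:B2}. We have $\od\langle L\rangle\le\gamma\delta^2h\,\od t$ by \eqref{eq:B1}, and $\Delta L=\Delta Z\1_{\{|\Delta Z|\le\delta\}}$ with $\delta\le\ep_0$. Lemma \ref{lemm:U} gives
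\begin{equation}\label{eq:mart}
\E_a\int_a^TU_t^2\od\langle L\rangle_t\le c\,\ep^2\Phi_a^2,\qquad|\Delta E^{\corr}|\le4C\ep\Phi .
\end{equation}

Subtracting the compensating sum from \eqref{eq:Ecorr}, we find
\[
E^{\comp}_t=\int_0^tU_u\od L_u-\int_0^tU_u\frac{\beta_u}{\lambda_u}(\od P_u-\lambda_u\od u).
\]
The definition of $\lambda$ and the inequality between arithmetic and geometric means give
\[
\beta^2/\lambda\le\delta^2h,\qquad|\beta|/\lambda\le\delta/2 .
\]
By the first bound, the predictable quadratic variation of the second integral has density $U^2\beta^2/\lambda\le U^2\delta^2h$. Lemma \ref{lemm:U}(2) and \eqref{eq:mart} show that $E^{\comp}$ is a square integrable martingale with
\[
\E_a|E^{\comp}_T-E^{\comp}_a|^2\le c\,\ep^2\Phi_a^2 .
\]
At a jump of $P$ one has $|\Delta Z|\le\ep_0$. By the second bound and Lemma \ref{lemm:U}(1), the second integral jumps by at most $2C\ep\Phi$. Hence $|\Delta E^{\comp}|\le6C\ep\Phi$, and Lemma \ref{lemm:det} gives the BMO estimate.

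Finally $\cN\le n+P'_T+P_T$, where $P'$ counts the jumps of $Z$ above $\delta$. By \eqref{eq:cell}, \eqref{eq:intensity} and \eqref{eq:B2}, the compensators of $P'$ and $P$ are at most $\gamma\Lambda n$ and $(\Lambda+\gamma)n$. The Cauchy--Schwarz inequality and \eqref{eq:count} with $u=2$ give $\E\,\e^\cN\le\e^{cn}$. \qed

\medskip
The last paragraph also bounds $\cN$ in Theorems \ref{theo:sel} and \ref{theo:corr}, where $\cN\le n+P'_T$.

\subsection{Proof of Theorem \ref{theo:sel}}

The pair $(n,\ep)$ is balanced by Lemma \ref{lemm:balance}(2), and $\delta^2h=\ep_0^2$. So Lemma \ref{lemm:U}(2) reads $\E_a\int_a^TU_t^2\od t\le c\ep^2\Phi_a^2$. By \eqref{eq:ito} and [Z],
\[
\E_a|E^{\Rm}_T-E^{\Rm}_a|^2+\E_a\sum_{t>a}|\Delta E^{\Rm}_t|^2\le c\,\ep^2\Phi_a^2 .
\]
The process $E^{\sel}$ arises from $E^{\Rm}$ by removing some of the jumps of modulus greater than $\ep\Phi$. Lemma \ref{lemm:trunc} with $x=c\ep$ and $y=\ep$ yields $\E_a|E^{\sel}_T-E^{\sel}_a|\le c\ep\Phi_a$. At a remaining jump, either $|U\Delta Z|\le\ep\Phi$, or $|\Delta Z|\le\delta$ and then $|U\Delta Z|\le4C\ep\Phi$. Lemma \ref{lemm:det} gives $\|E^{\sel}\|_{\BMO_1^\Phi}\le c\ep$, and Proposition \ref{prop:BMO}(2) completes the proof. \qed

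\subsection{Proof of Theorem \ref{theo:ml}}

Let $E^k$ be the error of $A^k$, and fix $a\in[0,T)$. For a process $Y$, write $Y(I)$ for its increment over $I\cap(a,T]$.

\smallskip
\emph{Step 1: increments over the intervals of a net.} Let $I$ be an interval of the $k$-th net, and let $U,\beta,\delta,h$ belong to the pair $(n_k,e_k)$. By the Cauchy--Schwarz inequality, \eqref{eq:B3} and \eqref{eq:cell},
\[
\Big|\int_{I\cap(a,T]}U_t\beta_t\od t\Big|^2\le\gamma^2\Lambda\int_{I\cap(a,T]}U_t^2\delta(t)^2h(t)\od t .
\]
Together with \eqref{eq:Ecorr}, \eqref{eq:mart} and Lemma \ref{lemm:U}(2), this gives
\begin{equation}\label{eq:cells}
\E_a\sum_I|E^k(I)|^2\le c\,e_k^2\Phi_a^2 .
\end{equation}
In particular $\E_a|E^k_T-E^k_a|^2\le cn_ke_k^2\Phi_a^2$, which tends to $0$ as $k\to\infty$ because $\chi>\frac12$. Put $Y^k:=A^{k+1}-A^k=E^k-E^{k+1}$. Each $I$ is the union of two intervals of the next net, and $e_{k+1}\le\gamma e_k$. So \eqref{eq:cells} also holds with $Y^k$ in place of $E^k$.

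\smallskip
\emph{Step 2: one level.} Let $a\in[t^k_{l-1},t^k_l)$, and let $X_k$ be the increment of $Y^k-J^k$ over $(a,T]$. Then
\[
X_k=(Y^k_{t^k_l}-Y^k_a)-\frac{\xi_{k,l}}{p_k}\widehat D_{k,l}+\sum_{i>l}(D_{k,i}-\widehat D_{k,i})+\sum_{i>l}\Big(1-\frac{\xi_{k,i}}{p_k}\Big)\widehat D_{k,i}.
\]
We show that the modulus of each of the four terms has conditional expectation at most $ce_kp_k^{-1/2}\Phi_a$ given $\G_a$. For $\F_T$-measurable variables, conditioning on $\G_a$ is the same as conditioning on $\F_a$. Also $\E_a\Phi_{t^k_l}\le c\Phi_a$, since $\Phi\in\cSM_2$.

The first term is covered by Step 1. The second has modulus at most $e_kp_k^{-1/2}\Phi_{t^k_l}$, by the truncation.

For the third, let $\lfloor t\rfloor$ be the last knot of the $k$-th net not exceeding $t$. We apply Lemma \ref{lemm:trunc} in the filtration $(\F_{\lfloor t\rfloor})$ to the weight $\Phi_{\lfloor t\rfloor}$ and the process $Y^k_{\lfloor t\rfloor}$, whose jumps are the $D_{k,i}$. By Step 1 its hypothesis holds with $x=ce_k$. With $y=\sqrt{p_k}e_k$ we obtain
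\[
\E_{t^k_l}\sum_{i>l}|D_{k,i}-\widehat D_{k,i}|\le c\,e_kp_k^{-1/2}\Phi_{t^k_l}.
\]

For the fourth, the variables $\xi_{k,i}$ with $i>l$ have mean $p_k$ and are independent of each other and of $\G_a\vee\F_T$. The conditional second moment of this term is therefore at most $p_k^{-1}\E_a\sum_{i>l}D_{k,i}^2\le cp_k^{-1}e_k^2\Phi_a^2$.

\smallskip
\emph{Step 3: summation.} For every $m\ge1$,
\[
E^{\ml}_T-E^{\ml}_a=\sum_{k<m}X_k+(E^m_T-E^m_a)-\sum_{k\ge m}(J^k_T-J^k_a).
\]
As $m\to\infty$, the middle term tends to $0$ in probability, and the last sum is eventually $0$. Hence $|E^{\ml}_T-E^{\ml}_a|\le\sum_k|X_k|$ a.s. Moreover,
\[
\sum_{k\ge0}e_kp_k^{-1/2}\le\gamma\ep_n\sum_{k\ge0}(k+1)2^{k(1/2-\chi)}\le c\,\ep_n .
\]
By Step 2, $\E[|E^{\ml}_T-E^{\ml}_a|\,|\,\G_a]\le c\ep_n\Phi_a$. By \eqref{eq:mart} and the truncation,
\[
|\Delta E^{\ml}|\le4C\ep_n\Phi+\sum_{k\ge0}e_kp_k^{-1/2}\Phi\le c\,\ep_n\Phi .
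\]
Lemma \ref{lemm:det} shows that $\|E^{\ml}\|_{\BMO_1^\Phi}\le c\ep_n$, and also that $\Phi\in\cSM_2$ relative to $(\G_t)$. Proposition \ref{prop:BMO}(2) gives the bound in $\BMO_2^\Phi$.

\smallskip
\emph{Step 4: the number of evaluations.} Let $\Xi:=\sum_{k,i}\xi_{k,i}$, so that $\E\,\e^{u\Xi}\le\exp(2n(\e^u-1))$ for $u\ge0$. To compute $D_{k,i}$ one needs $\vartheta$ at two knots, and at those jumps in $(t^k_{i-1},t^k_i]$ which exceed the threshold of level $k$ or of level $k+1$. Thus $\cN\le n+2\Xi+P'_T$, where $P'$ counts all jump times used. Given the $\xi_{k,i}$, the compensator of $P'$ is at most $\gamma\Lambda(n+3\Xi)$, by \eqref{eq:cell} and \eqref{eq:intensity}. Now \eqref{eq:count} gives $\E\,\e^\cN\le\E\,\e^{c(n+\Xi)}\le\e^{c'n}$. \qed

\subsection{Proof of Theorem \ref{theo:corr}}

In view of \eqref{eq:Ecorr}, \eqref{eq:mart}, Lemma \ref{lemm:det} and Fatou's lemma, it suffices to prove
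\begin{equation}\label{eq:goal}
\E_a\Big|\int_a^bU_t\beta_t\od t\Big|^2\le c\,\ep^2\Phi_a^2\qquad\text{for }0\le a<b<T .
\end{equation}
On $[0,T)$ let $R:=\vartheta S-\int\vartheta^\tau\od S$. For $t\in[t_{i-1},t_i)$ one has $(\vartheta_t-\vartheta_{t_{i-1}})S_t=R_t-R_{t_{i-1}}$. Define the deterministic function
\[
G(t):=\int_t^{t_i\wedge b}\beta_u\od u\qquad\text{for }t\in(t_{i-1},t_i]\cap(a,b].
\]
By \eqref{eq:B3}, \eqref{eq:cell} and the monotonicity of $\delta$, we have $|G(t)|\le\gamma\Lambda\ep w(t)$. Let $a\in[t_{l-1},t_l)$. Integration by parts on each interval of the net gives
\[
\int_a^bU_t\beta_t\od t=(\vartheta_a-\vartheta_{t_{l-1}})S_aG(a+)+\int_{(a,b]}G\od M+\int_a^bGv\,\od t-\int_{(a,b]}G\vartheta^\tau S_-\od Z .
\]
By \eqref{eq:growth}, the first term has modulus at most $2C\gamma\Lambda\ep\Phi_a$. The second and third have conditional second moments at most $c\ep^2\Phi_a^2$, by It\^o's isometry, the Cauchy--Schwarz inequality and \eqref{eq:semi}. In the fourth, $|G\vartheta^\tau S_-|\le C\gamma\Lambda\ep\Phi_-$, so \eqref{eq:ito} and $\Phi\in\cSM_2$ give the same bound. This proves \eqref{eq:goal}. \qed

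\subsection{Proofs of the lower bounds}

We first show that a L\'evy process oscillates by about $r$ on intervals of length about $1/H(r)$.

\begin{lemm}\label{lemm:osc}
Let $Z$ be a L\'evy process, $r>0$, and let $I$ be an interval with $|I|H(r)\ge176$. Then
\[
X(I,r):=\frac1{|I|^2}\int_I\!\int_I\Big(1\wedge\frac{|Z_t-Z_s|^2}{r^2}\Big)\od s\,\od t\quad\text{satisfies}\quad\E X(I,r)\ge\frac14 .
\]
\end{lemm}

\begin{proof}
We have $\E\,\e^{\im u(Z_t-Z_0)}=\e^{-t\psi(u)}$ with
\[
\psi(u)=-\im b(r)u+\frac{|a^Z|^2u^2}2-\int_\R\big(\e^{\im uz}-1-\im uz\1_{\{|z|\le r\}}\big)\nu(\od z).
\]
Let $\psi^*:=\max_{0\le u\le1/r}|\psi(u)|$. Averaging $\operatorname{Re}\psi$ over $[0,1/r]$ and using $1-\frac{\sin x}x\ge\frac17(1\wedge x^2)$, we get $K(r)\le7\psi^*$. Also $|\psi(1/r)+\im b(r)/r|\le2K(r)$. Hence $H(r)\le\psi^*+3K(r)\le22\psi^*$.

Choose $u\in[0,1/r]$ such that $\zeta:=|I|\psi(u)$ has $|\zeta|\ge8$. Since $1\wedge(x/r)^2\ge\frac12(1-\cos ux)$,
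\[
\E X(I,r)\ge\frac12\Big(1-\operatorname{Re}\int_0^12(1-x)\e^{-x\zeta}\od x\Big).
\]
The integral equals $\frac2\zeta(1-\int_0^1\e^{-x\zeta}\od x)$. As $\operatorname{Re}\zeta\ge0$, its modulus is at most $4/|\zeta|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
Let $\kappa\ge0$, $\ep>0$ and $m:=128n$. Suppose that there are disjoint intervals $I_j=(u_j,u_j']\subseteq[0,T]$, $j=1,\dots,m$, listed in increasing order, with
\begin{equation}\label{eq:intervals}
|I_j|\,H(\ep w(u_j))\ge176 .
\end{equation}
We construct an integrand for which $\p(|E_T|\ge\ep/12)\ge1/3$ for every $\cH$-method with $\E\cN\le n$.

\smallskip
\emph{Step 1: the integrand.} Put
\[
g_0:=\sum_{j=1}^m\frac{\1_{I_j}}{\sqrt{m|I_j|}},\qquad g:=\sum_{j=1}^m\frac{\1_{I_j}}{w(u_j)\sqrt{m|I_j|}},\qquad B:=\int g_0\od W,\qquad Y:=\int g\od W .
\]
Then $\langle B\rangle_T=1$, and summation by parts gives $|Y_t|\le2\sup_{s\le t}|B_s|/w(t)$. Let $\rho:=\inf\{t:|B_t|=4\}\wedge T$, so that $\p(\rho<T)\le1/16$ by Doob's inequality. Define
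\[
M_t:=Y_{t\wedge\rho},\qquad\vartheta:=M/\sigma(S).
\]
The martingale $M$ is bounded by $8/w(u_m)$ and satisfies $|M_t|\le8/w(t)$. This gives \eqref{eq:growth}. Next,
\[
(\vartheta_t-\vartheta_a)\sigma(S_t)=M_t-M_a-M_a\frac{\sigma(S_t)-\sigma(S_a)}{\sigma(S_a)} .
\]
By \eqref{eq:sigma} and $M_a^2\le\E_aM_u^2$ for $u\ge a$, the conditional second moment of this expression is at most $\E_a\Upsilon((a,t])$, where $\Upsilon(\od t):=2\od\langle M\rangle_t+cM_t^2\od t$. Integrating over $t$ gives \eqref{eq:onestep}. Since $wg\le g_0$, we have $\int w^2\od\Upsilon\le2+64cT$. As $\Phi\ge1$, this gives \eqref{eq:curv}. So [I$_\kappa$] holds, with a constant independent of $n$ and of the intervals.

\smallskip
\emph{Step 2: a conditional Gaussian law.} Given a method, modify it so that it makes exactly $8n$ observations. If it stops earlier, add dummy observations. If it asks for more, stop it and return $0$. Let $\widetilde A$ be the output of the modified method on the unstopped integrand $Y/\sigma(S)$. On $\{\rho=T,\ \cN\le8n\}$ we have, a.s.,
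\[
E_T=\int_0^TY_t\od Z_t-\widetilde A .
\]
The complement of this event has probability at most $\frac1{16}+\frac18$.

Condition on $\cH$. Then $Z$ and $S$ are fixed, and $W$ is still a Brownian motion. Write $W(f):=\int_0^Tf\od W$. By independence $[Y,Z]=0$, and integration by parts gives
\[
\int_0^TY_t\od Z_t=W(f_Z),\qquad f_Z(t):=(Z_T-Z_t)g(t).
\]
An observation at time $s$ amounts to observing $W(g\1_{[0,s]})$. Let $\Pi_j$ be the orthogonal projection of $L_2([0,T])$ onto the span of $g\1_{[0,s_1]},\dots,g\1_{[0,s_j]}$. Given $\cH$ and the first $j$ observations, the family $(W(f))_f$ is Gaussian with variances $\|f-\Pi_jf\|^2$. This follows by induction: under that conditioning $s_{j+1}$ is fixed, so the next observation is a fixed linear functional of a Gaussian family.

Thus, given $\cH$ and all $8n$ observations, $\widetilde A$ is fixed and $W(f_Z)$ is Gaussian with variance $V:=\|f_Z-\Pi_{8n}f_Z\|^2$.

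\smallskip
\emph{Step 3: the variance.} The function $\Pi_{8n}f_Z$ is $g$ times a step function, and this step function is constant on all but at most $8n=m/16$ of the $I_j$. With $X_j:=X(I_j,\ep w(u_j))\in[0,1]$,
\[
\inf_{y\in\R}\int_{I_j}(Z_t-y)^2g(t)^2\od t=\frac1{2mw(u_j)^2|I_j|^2}\int_{I_j}\!\int_{I_j}|Z_t-Z_s|^2\od s\,\od t\ge\frac{\ep^2}{2m}X_j .
\]
Therefore
\[
V\ge\frac{\ep^2}{2m}\Big(\sum_{j=1}^mX_j-\frac m{16}\Big).
\]
The $X_j$ are independent with variances at most $\frac14$. Their means are at least $\frac14$, by \eqref{eq:intervals} and Lemma \ref{lemm:osc}. Chebyshev's inequality gives $\p(\sum_jX_j<m/8)\le16/m\le\frac18$. So $V\ge\ep^2/32$ with probability at least $\frac78$.

A Gaussian variable with variance at least $\ep^2/32$ lies in a given interval of length $\ep/6$ with probability at most $\frac16\sqrt{32/(2\pi)}<\frac25$. Altogether,
\[
\p(|E_T|\ge\ep/12)\ge\frac78\cdot\frac35-\frac1{16}-\frac18>\frac13 .
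\]

\smallskip
\emph{Step 4: choice of the intervals.} For (1), take $\kappa=0$ and split $(0,T]$ into $m$ equal intervals. Then \eqref{eq:intervals} holds, because $2^{15}\ge176\cdot128$. Here $g=g_0=T^{-1/2}$, so $\vartheta$ does not depend on $n$ or $\ep$. As $w\le1$, condition [I$_0$] implies [I$_\kappa$] for every $\kappa$.

For (2), take $I_j=(T(1-2^{1-j}),T(1-2^{-j})]$. For $\ep\le1$, since $\alpha\kappa\ge1$,
\[
|I_j|H(\ep w(u_j))\ge c_0T2^{-j}\ep^{-\alpha}2^{(j-1)\alpha\kappa}\ge\tfrac12c_0T\ep^{-\alpha}.
\]
So \eqref{eq:intervals} holds for all $j$ with one fixed small $\ep$, and we put $\ep_*:=\ep/12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:complexity}]
Let $c_1$ be the constant in \eqref{eq:intro-main}. Apply that estimate with $\ep':=\ep\,(\ep_0\wedge c_1^{-1})$ and $n:=\lceil1+H(\ep')\rceil$. By \eqref{eq:doubling}, $n\le c(1+H(\ep))$, which gives the upper bound.

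Conversely, suppose that $\|E_T\|_{L_2}\le\ep$ and $\E\cN<\infty$, and let $n:=1\vee\lceil\E\cN\rceil$. Then $\p(|E_T|\ge2\ep)\le\frac14$, so Theorem \ref{theo:lower}(1) forces $TH(24\ep)<2^{15}n$. By \eqref{eq:doubling}, $H(\ep)\le c(1+\E\cN)$.

For the last claim, take $b^Z=0$ and the following drivers. In R1, take Brownian motion. In R3, take $\nu(\od z)=z^{-2}\1_{(0,1]}(z)\od z$. In R2, R4 and R5, take $\nu(\od z)=|z|^{-1-\alpha}\1_{\{0<|z|\le1/2\}}\od z$, with $\alpha=1$ in R4. In each case $H$ is comparable on $(0,1]$ to the corresponding function in \eqref{eq:five}. Hence $TH(\ep)\ge2^{15}n$ when $\ep$ is a sufficiently small fixed multiple of the rate in the last column.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
For a net $\tau$ of $[0,T]$ with $m$ intervals $I$, let $f_\tau(t):=\operatorname{dist}(t,\tau)^{1/2}$. Then $f_\tau\in\cD$, with $\Upsilon$ the Lebesgue measure, and
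\begin{equation}\label{eq:ftau}
\int_0^Tf_\tau(t)\od t=\frac{\sqrt2}3\sum_I|I|^{3/2}\ge\frac{\sqrt2}3T^{3/2}m^{-1/2}.
\end{equation}

(1) The event that $Z$ has no jump has probability $\e^{-T}$, and all $\cH$-measurable variables are constant on it. On this event, the method applied to $f=0$ uses a fixed set of at most $\e^Tn$ times. Let $\tau$ consist of these times together with $0$ and $T$. On the same event, the method returns the same number for $0$ and for $f_\tau$, while $\int_0^Tf_\tau\od Z=-\int_0^Tf_\tau\od t$. By \eqref{eq:ftau}, one of the two errors is at least $cn^{-1/2}$ there.

(2) We may assume $\ep\le1$. Let $\tau$ be the net. For $f=f_\tau$, the decomposition \eqref{eq:Ecorr} holds with $U=f_\tau$ and $\beta=-\int_\ep^1z^{-\alpha}\od z$. Hence $|\E E^{\corr}_T|\ge cn^{-1/2}\int_\ep^1z^{-\alpha}\od z$.

Next let $f$ increase linearly from $0$ to $\sqrt T$ on the first half of the first interval of $\tau$, and stay constant afterwards. Then $f\in\cD$, with $\Upsilon=\sqrt T\od f$. On the second half of that interval, $\Delta E^{\corr}=\sqrt T\Delta Z\1_{\{\Delta Z\le\ep\}}$, which exceeds $\sqrt T\ep/2$ at some time with positive probability. For $\Phi\equiv1$, the jumps of a process are bounded by a constant times its $\BMO_2^\Phi$-norm \cite[Lemma 2.3]{Th}. Therefore
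\[
\sup_{f\in\cD}\|E^{\corr}\|_{\BMO_2^\Phi}\ge c\max\Big\{\ep,\ n^{-1/2}\int_\ep^1z^{-\alpha}\od z\Big\}.
\]
The three bounds follow by distinguishing whether $\ep$ is above or below $\frac12n^{-1/(2\alpha)}$ if $\alpha>1$, $\frac12n^{-1/4}$ if $\alpha=1$, and $\frac12$ if $\alpha<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT11} M. Brod\'en and P. Tankov, \emph{Tracking errors from discrete hedging in exponential L\'evy models}, Int. J. Theor. Appl. Finance \textbf{14} (2011), 803--837.

\bibitem{DH11} S. Dereich and F. Heidenreich, \emph{A multilevel Monte Carlo algorithm for L\'evy-driven stochastic differential equations}, Stochastic Process. Appl. \textbf{121} (2011), 1565--1587.

\bibitem{EK} M. Eisenmann and R. Kruse, \emph{Two quadrature rules for stochastic It\^o-integrals with fractional Sobolev regularity}, arXiv:1712.08152.

\bibitem{GG04} C. Geiss and S. Geiss, \emph{On approximation of a class of stochastic integrals and interpolation}, Stoch. Stoch. Rep. \textbf{76} (2004), 339--362.

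\bibitem{GGL13} C. Geiss, S. Geiss and E. Laukkarinen, \emph{A note on Malliavin fractional smoothness for L\'evy processes and approximation}, Potential Anal. \textbf{39} (2013), 203--230.

\bibitem{Ge05} S. Geiss, \emph{Weighted BMO and discrete time hedging within the Black--Scholes model}, Probab. Theory Related Fields \textbf{132} (2005), 13--38.

\bibitem{GN} S. Geiss and N. T. Thuan, \emph{On Riemann--Liouville type operators, BMO, gradient estimates in the L\'evy--It\^o space, and approximation}, arXiv:2009.00899.

\bibitem{Gi08} M. B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. \textbf{56} (2008), 607--617.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Pr81} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. \textbf{9} (1981), 948--956.

\bibitem{RG15} C.-H. Rhee and P. W. Glynn, \emph{Unbiased estimation with square root convergence for SDE models}, Oper. Res. \textbf{63} (2015), 1026--1043.

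\bibitem{RT14} M. Rosenbaum and P. Tankov, \emph{Asymptotically optimal discretization of hedging strategies with jumps}, Ann. Appl. Probab. \textbf{24} (2014), 1002--1048.

\bibitem{Sc98} R. L. Schilling, \emph{Growth and H\"older conditions for the sample paths of Feller processes}, Probab. Theory Related Fields \textbf{112} (1998), 565--611.

\bibitem{Th} N. T. Thuan, \emph{Approximation of stochastic integrals with jumps via weighted BMO approach}, Ann. Appl. Probab. \textbf{34} (2024), 4595--4634; arXiv:2009.02116.

\bibitem{Th2} N. T. Thuan, \emph{Explicit F\"ollmer--Schweizer decomposition and discretization with jump correction in exponential L\'evy models}, arXiv:2009.04328.

\bibitem{TWW} J. F. Traub, G. W. Wasilkowski and H. Wo\'zniakowski, \emph{Information-Based Complexity}, Academic Press, 1988.

\bibitem{WW01} G. W. Wasilkowski and H. Wo\'zniakowski, \emph{On the complexity of stochastic integration}, Math. Comp. \textbf{70} (2001), 685--698.

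\bibitem{Zh} X. Zhang, \emph{Compound Poisson particle approximation for McKean--Vlasov SDEs}, arXiv:2306.06816.

\end{thebibliography}

\end{document}
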